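\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\cI{{\mathcal I}}
\def\cE{{\mathcal E}}
\def\BP{{\mathcal{BP}}}
\def\ovr{d_{\rm ovr}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vrad}{vrad}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp distance and slicing estimates]{Sharp distance and slicing estimates for general measures on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_p^n$ be the class of unit balls of $n$-dimensional spaces that embed in $L_p$. We show that, for all $-n<p<\infty$,
$$
c\,\sqrt{\frac{n+|p|}{1+|p|}}\ \le\ \sup_K \ovr(K,L_p^n)\ \le\ C\,\sqrt{\frac{n+|p|}{1+|p|}},
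$$
where $K$ runs over origin-symmetric convex bodies in $\R^n$ and $\ovr$ is the outer volume ratio distance. This extends to the full range of exponents an estimate that goes back to Bobkov, Klartag and Koldobsky. The same argument removes the logarithm from the bound of Koldobsky, Paouris and Zymonopoulou for generalized intersection bodies. It gives the optimal slicing inequality for arbitrary measures in every codimension $k$:
$$
\int_K f(x)\,dx\ \le\ \Big(C\sqrt{n/k}\Big)^k\,|K|^{k/n}\sup_{H\in Gr_{n-k}}\int_{K\cap H}f(x)\,dx .
$$
As $p\to\infty$, we find the maximal distance and the best constant in the corresponding moment inequality up to a factor $1+o(1)$, uniformly in $n$. For hyperplanes, we show that the distance estimate for the slicing constant can be reversed for every body. Finally, we determine the orders of the maximal Banach--Mazur distances for negative exponents, and of the Busemann--Petty constant for measures in all codimensions.
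\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a probability density on an origin-symmetric convex body $K\subseteq\R^n$ of volume one, $n\ge2$. How small a moment of $f$ can one always find in some direction, and how large an integral of $f$ over some subspace? Both questions are governed by the outer volume ratio distance
$$
\ovr(K,\mathcal A)=\inf\Big\{\big(|D|/|K|\big)^{1/n}:\ K\subseteq D,\ D\in\mathcal A\Big\}
$$
from $K$ to a suitable class $\mathcal A$ of origin-symmetric star bodies.

For $p>0$, we write $D\in L_p^n$ if
\begin{equation}\label{Lp}
\|x\|_D^p=\int_{S^{n-1}}|(x,\theta)|^p\,d\nu_D(\theta),\qquad x\in\R^n,
\end{equation}
for some finite measure $\nu_D$. The class $L_0^n$ is defined by $\log\|x\|_D=\int\log|(x,\theta)|\,d\nu_D(\theta)+{\rm const}$, with a probability measure $\nu_D$; see \cite{KKYY}. For $0<q<n$, we write $D\in L_{-q}^n$ if $\|x\|_D^{-q}$ is a positive definite distribution. This holds exactly when, for some finite measure $\nu_D$ and all even Schwartz functions $\varphi$,
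\begin{equation}\label{Lq}
\int_{\R^n}\|x\|_D^{-q}\varphi(x)\,dx=\int_{S^{n-1}}\int_0^\infty t^{q-1}\hat\varphi(t\theta)\,dt\,d\nu_D(\theta);
\end{equation}
see \cite[Ch.~6]{Kbook}. For an integer $1\le k<n$, the members of $L_{-k}^n$ are the $k$-intersection bodies. Zhang's class $\BP_k^n$ of generalized $k$-intersection bodies \cite{Zhang} consists of those $D$ for which
\begin{equation}\label{BP}
\int_{\R^n}\|x\|_D^{-k}f(x)\,dx=\int_{Gr_{n-k}}\Big(\int_Hf(x)\,dx\Big)\,d\tau_D(H)
\end{equation}
for all Borel $f\ge0$, where $\tau_D$ is a finite measure on the Grassmannian of $(n-k)$-dimensional subspaces. All these classes are linearly invariant and contain the ellipsoids. Moreover $\BP_k^n\subseteq L_{-k}^n$, and $\BP_1^n=L_{-1}^n$ is the class $\cI_n$ of intersection bodies; see \cite{Kbook}.

Bobkov, Klartag and Koldobsky \cite{BKK} proved that, for $p\ge1$,
$$
\frac{c\sqrt n}{\sqrt{p\log\log n}}\le\sup_K\ovr(K,L_p^n)\le\sqrt n .
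$$
Klartag and Livshyts \cite{KL} removed the double logarithm, and Koldobsky, Paouris and Zvavitch \cite{KPZv} lowered the right-hand side to $C\sqrt{(n+p)/p}$. This settled the order of magnitude for $p\ge1$. We find it for all exponents.

\begin{theorem}\label{main}
For all $-n<p<\infty$ and all integers $1\le k<n$,
$$
\sup_K\ovr(K,L_p^n)\sim\sqrt{\frac{n+|p|}{1+|p|}},\qquad\quad
\sup_K\ovr(K,\BP_k^n)\sim\sqrt{\frac nk},
$$
where the equivalence is up to absolute constants.
\end{theorem}

The previous upper estimate for $\BP_k^n$, due to Koldobsky, Paouris and Zymonopoulou \cite{KPZy}, is
$$
\ovr(K,\BP_k^n)\le C\sqrt{n/k}\,\log^{3/2}(en/k).
$$
Its proof covers $K$ by translates of one ellipsoid and forms a radial sum. We keep the radial sum, but use many different ellipsoids. They come from the exponential tilts that Klartag \cite{Klartag} introduced for the isomorphic slicing problem.

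The lower estimate for $\BP_k^n$ was asked for in \cite{KPZv}. Haddad \cite{Haddad} obtained it up to a factor $\sqrt{\log n}$, and it follows in full from a recent construction of Tao \cite[Lemma 3.3]{Tao}. The classes $L_{-q}^n$ are larger, and for them a bound on sections is not enough; see \cite{HK} for an earlier estimate. Like \cite{KK,KL,Tao}, we convolve discrete measures at many scales. Working with the Fourier transform allows us to use the same discrete measure at each scale, which also gives a short proof of their examples.

Combining Theorem \ref{main} with the argument of Koldobsky \cite{K15}, we obtain the slicing inequality for measures with the right constant.

\begin{corollary}\label{slicing}
Let $K\subseteq\R^n$ be a convex body containing the origin, not necessarily symmetric, and let $1\le k<n$. For every Borel function $f\ge0$ on $K$,
$$
\int_Kf(x)\,dx\le\Big(C\sqrt{n/k}\Big)^k\,|K|^{k/n}\sup_{H\in Gr_{n-k}}\int_{K\cap H}f(x)\,dx .
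$$
For all $n$ and $k$, the order $\sqrt{n/k}$ is optimal, even for symmetric $K$, smooth even $f$, and with the supremum extended over affine subspaces.
\end{corollary}

Taking for $f$ the indicator of $K\setminus L$, with $L\subseteq K$ convex and symmetric, we get the volume difference inequality of Giannopoulos and Koldobsky \cite{GK} in the form
$$
|K|^{\frac{n-k}n}-|L|^{\frac{n-k}n}\le\Big(C\sqrt{n/k}\Big)^k\max_{H\in Gr_{n-k}}\big(|K\cap H|-|L\cap H|\big).
$$
This matches the lower bound in \cite{Tao}.

For large positive $p$ one can go beyond the order of magnitude. As in \cite{BKK}, denote by $\gamma(p,n)$ the least $\gamma$ such that
$$
\min_{\xi\in S^{n-1}}\int_K|(x,\xi)|^pf(x)\,dx\le\gamma^p\,|K|^{p/n}\int_Kf(x)\,dx
$$
for all symmetric convex bodies $K$ and even continuous $f\ge0$. Theorem 1.1 of \cite{BKK} places $\gamma(p,n)$ between $c\sqrt{n/\log\log n}$ and $C\sqrt{pn}$. By \cite{KL} and a trivial bound on the minimal width, its order is $\sqrt n$. Let $\omega_n=|B_2^n|$ and
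$$
\kappa_{p,n}=\Big(\int_{S^{n-1}}|\theta_1|^p\,d\sigma(\theta)\Big)^{-1/p}
=\bigg(\frac{\sqrt\pi\,\Gamma(\frac{n+p}2)}{\Gamma(\frac{p+1}2)\,\Gamma(\frac n2)}\bigg)^{1/p}.
$$

\begin{theorem}\label{exact}
For all $n\ge2$ and $p\ge2$,
$$
1-\frac{C\log p}{p^{1/3}}\ \le\ \omega_n^{1/n}\,\gamma(p,n)\ \le\ \frac1{\kappa_{p,n}}\,\sup_K\ovr(K,L_p^n)\ \le\ 1 .
$$
\end{theorem}

For instance, if $p\to\infty$ and $p/n\to0$, then $\gamma(p,n)=(1+o(1))\sqrt{n/(2\pi e)}$, and the maximal distance is $(1+o(1))\sqrt{en/p}$. We do not determine the asymptotically best constants for a general fixed $p$, or for negative $p$.

Next we turn to individual bodies. Let $S(K)$ be the least $S$ such that
$$
\int_{K'}f(x)\,dx\le S\,|K'|^{1/n}\sup_{\xi\in S^{n-1}}\int_{K'\cap\xi^\perp}f(x)\,dx
$$
for all invertible linear images $K'$ of $K$ and all Borel $f\ge0$. It is known that $S(K)\le2\,\ovr(K,\cI_n)$ \cite{K15}. The slicing inequality of \cite{BKK} has the constant $C\sqrt p\,\ovr(K,L_p^n)$, $p\ge1$. For $p<1$, estimates of this type lose nothing, whatever the body.

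\begin{theorem}\label{bodywise}
For every origin-symmetric convex body $K\subseteq\R^n$ and $0<p<1$,
$$
c\,(1-p)\,\ovr(K,L_p^n)\le S(K)\le2\,\ovr(K,\cI_n)\le2\,\ovr(K,L_p^n).
$$
In particular, $S(K)\sim\ovr(K,\cI_n)\sim\ovr(K,L_{1/2}^n)$.
\end{theorem}

The new part is the first inequality. Its proof joins Ball's use of the Brascamp--Lieb inequality \cite{Ball89,Ball91} with the stable variables of Maurey--Nikishin factorization. Kalton and Koldobsky \cite{KaK} used that theory to compare convex intersection bodies with subspaces of $L_p$, $p<1$.

It is natural to ask whether Theorem \ref{main} survives for the larger distance
$$
d_{BM}(K,\mathcal A)=\inf\{d\ge1:\ K\subseteq D\subseteq dK\ \text{ for some } D\in\mathcal A\}.
$$
For $p\ge1$ it does, by the estimate of Lata{\l}a and Nayar \cite{LN} for $p$-summing constants. For negative exponents it does not, and our last theorem gives the true orders. Let $B_{n,k}$ be the least $B$ such that, for symmetric convex bodies $K,L$ and even continuous $f\ge0$, the inequalities
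\begin{equation}\label{compare}
\int_{K\cap H}f(x)\,dx\le\int_{L\cap H}f(x)\,dx,\qquad H\in Gr_{n-k},
\end{equation}
imply $\int_Kf\le B^k\int_Lf$.

\begin{theorem}\label{BM}
For all $0<q<n$ and all integers $1\le k<n$,
$$
\sup_Kd_{BM}(K,L_{-q}^n)\sim\min\Big\{\sqrt n,\frac nq\Big\},\qquad
\sup_Kd_{BM}(K,\BP_k^n)\sim B_{n,k}\sim\sqrt{n-k}.
$$
\end{theorem}

For $k=1$, the distance estimate is in \cite{KPZy}, and $B_{n,1}\sim\sqrt n$ is due to Koldobsky and Zvavitch \cite{KZ15,KZ26}. We borrow from \cite{KZ26} the idea of placing separate masses on $K\setminus L$ and $L\setminus K$, but take simply a cube and a ball. For $k=\lfloor n/2\rfloor$, the theorem shows that some $k$-intersection body is at distance $c\sqrt n$ from $\BP_k^n$. That the two classes differ was proved by E.~Milman \cite{Milman}.

In what follows, $c,C,C_0,\dots$ are positive absolute constants, and $a\sim b$ means $ca\le b\le Ca$. We write $\sigma$ for the uniform probability measure on $S^{n-1}$, $G$ for a standard Gaussian vector in $\R^n$, $K^\circ$ for the polar body, and $\vrad(K)=(|K|/\omega_n)^{1/n}$. Recall that $\omega_n^{1/n}\sim n^{-1/2}$. The Fourier transform is $\hat\varphi(\xi)=\int e^{-i(x,\xi)}\varphi(x)\,dx$, and $\hat X$ is the characteristic function of a random vector $X$.

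\section{Proofs}

Two elementary facts will be used repeatedly. First, if $Z\ge0$ is a random variable and $0<q<d$, then
\begin{equation}\label{small}
\Prob(Z\le t)\le(\alpha t)^d\ \text{ for all }t>0\quad\Longrightarrow\quad\E Z^{-q}\le\frac d{d-q}\,\alpha^q .
\end{equation}
Since the density of $G$ is at most $(2\pi)^{-n/2}$, every star body $D$ therefore satisfies
\begin{equation}\label{gauss}
\E\|G\|_D^{-q}\le\frac n{n-q}\,(2\pi)^{-q/2}\,|D|^{q/n},\qquad0<q<n .
\end{equation}

Second, we have the following \emph{separation principle}. Let $\mathcal F\subseteq C(K)$, and suppose that for each probability measure $\mu$ on $K$ some $\phi\in\mathcal F$ has $\int\phi\,d\mu>\delta$. Then some finite convex combination of members of $\mathcal F$ exceeds $\delta$ everywhere on $K$. Otherwise the Hahn--Banach theorem separates $\conv\mathcal F$ from the open convex set $\{\phi:\min\phi>\delta\}$, and the separating functional, once normalized, is a probability measure violating the assumption.

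\begin{lemma}\label{tilt}
Let $\mu$ be a probability measure on a symmetric convex body $K\subseteq\R^n$, and let $1\le q\le n$. There is an origin-symmetric ellipsoid $\cE$ with
$$
|\cE|^{1/n}\le C_0\sqrt{n/q}\ |K|^{1/n},\qquad\mu(\cE)\ge e^{-q}/3 .
$$
\end{lemma}

\noindent{\bf Proof.}
Assume first that $\mu$ is even and not supported by a hyperplane. Following \cite{Klartag}, put
$$
\Lambda(\xi)=\log\int e^{(x,\xi)}\,d\mu(x),\qquad d\mu_\xi(x)=e^{(x,\xi)-\Lambda(\xi)}\,d\mu(x).
$$
The measure $\mu_\xi$ has barycenter $\nabla\Lambda(\xi)\in K$ and positive definite covariance matrix $\nabla^2\Lambda(\xi)$. Thus $\nabla\Lambda$ is injective, and $\int_{qK^\circ}\det\nabla^2\Lambda\le|K|$. By the Bourgain--Milman inequality $|K||K^\circ|\ge(c/n)^n$ \cite{BM}, there is $\xi\in qK^\circ$ for which $A=\nabla^2\Lambda(\xi)$ satisfies
$$
\det A\le\frac{|K|}{q^n|K^\circ|}\le\Big(\frac{Cn}q\Big)^n|K|^2 .
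$$
We have $|(x,\xi)|\le q$ on $K$ and $0\le\Lambda(\xi)\le q$, so that $e^{-2q}\mu\le\mu_\xi\le e^q\mu$.

Let $a=\nabla\Lambda(\xi)$, and let $M=A+a\otimes a$ be the matrix of second moments of $\mu_\xi$. As $\mu$ is centered, for every $\theta\in\R^n$,
$$
(M\theta,\theta)\le e^q\int(x,\theta)^2\,d\mu\le e^q\int(x-a,\theta)^2\,d\mu\le e^{3q}(A\theta,\theta).
$$
The matrix $A^{-1/2}MA^{-1/2}$ has $n-1$ eigenvalues equal to one. Hence $\det M\le e^{3q}\det A\le e^{3n}\det A$. The ellipsoid $\cE=\{x:(M^{-1}x,x)\le2n\}$ has volume $\omega_n(2n)^{n/2}\sqrt{\det M}$, which obeys the required bound. By Markov's inequality $\mu_\xi(\cE)\ge1/2$, and so $\mu(\cE)\ge e^{-q}/2$.

In general, symmetrize $\mu$, which does not change $\mu(\cE)$, and mix it with the uniform probability measure on $K$, taken with weight $e^{-q}/6$. The first case then gives $\mu(\cE)\ge e^{-q}/2-e^{-q}/6$.
\qed

\medbreak
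The next lemma is Gluskin's volume estimate \cite{Gluskin}, with the constant tracked.

\begin{lemma}\label{polytope}
Let $x_1,\dots,x_N\in RB_2^n$ span $\R^n$, and let $P=\conv\{\pm x_i\}$. If $s\ge2$, $0<\delta<1$ and $Ne^{-s^2/2}\le\delta^2n/4$, then
$$
\vrad(P)\le\frac{sR}{(1-\delta)\sqrt n}.
$$
\end{lemma}

\noindent{\bf Proof.}
The set $A=sRP^\circ$ is an intersection of $N$ symmetric slabs of half-width at least $s$. By \v{S}id\'ak's inequality \cite{Sidak}, its Gaussian measure is at least the product of the measures of the slabs. Thus
$$
\Prob(G\in A)\ge(1-e^{-s^2/2})^N\ge e^{-\delta^2n/2}.
$$
Write $\vrad(A)=u\sqrt n$. If $u<1$, comparison with the centered ball of the same volume and Chernoff's bound give
$$
\Prob(G\in A)\le\Prob(|G|\le u\sqrt n)\le\big(ue^{(1-u^2)/2}\big)^n\le e^{-(1-u)^2n/2}.
$$
So $u\ge1-\delta$ in all cases. Now apply Santal\'o's inequality $\vrad(P)\vrad(P^\circ)\le1$.
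\qed

\begin{lemma}\label{example}
For every real $1\le r\le n$ there are a symmetric convex body $T$ with $|T|^{1/n}\le C\sqrt{r/n}$ and an even $C^\infty$ probability density $f$ supported in $T$ such that, for all $\theta\in S^{n-1}$ and $0<q\le r$,
\begin{equation}\label{decay}
q\int_0^\infty t^{q-1}|\hat f(t\theta)|\,dt\le(6e\sqrt r)^q .
\end{equation}
If $r=k<n$ is an integer, then $\int_Hf\le C^k$ for all affine subspaces $H$ of codimension $k$.
\end{lemma}

\noindent{\bf Proof.}
Let $x_1,\dots,x_N$ be independent copies of $G$, where $N=\lceil ne^{C_1r}\rceil$, and put $u(\xi)=\frac1N\sum_i\cos(x_i,\xi)$. Symmetrization and the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LT}, applied to the $1$-Lipschitz function $\cos t-1$, yield
$$
\E\sup_{|\xi|\le6\sqrt r}\big|u(\xi)-e^{-|\xi|^2/2}\big|
\le\frac{24\sqrt r}N\,\E\Big|\sum_i\epsilon_ix_i\Big|\le24\sqrt r\,e^{-C_1r/2},
$$
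where the $\epsilon_i$ are independent random signs. For large $C_1$, the supremum is at most $e^{-4r}$ with probability at least $3/4$. Since $\log N\le Cn$, we also have $\max_i|x_i|\le C\sqrt n$ with probability at least $3/4$. Fix points that span $\R^n$ and have both properties. Then
$$
|u(\xi)|\le4^{-r}\qquad\text{for }\ 3\sqrt r\le|\xi|\le6\sqrt r .
$$
Lemma \ref{polytope}, with $\delta=1/2$ and $s=C\sqrt r$, shows that $P=\conv\{\pm x_i\}$ satisfies $|P|^{1/n}\le C\sqrt{r/n}$.

Let $X_{jl}$ be independent and uniformly distributed on the points $\pm x_i$, and set
$$
X=\sum_{j=1}^\infty2^{-j}\,(X_{j1}+\dots+X_{jj}).
$$
Then $X\in2P$, because $\sum j2^{-j}=2$. If $|\xi|\ge6\sqrt r$, choose $j\ge1$ with $3\sqrt r\le2^{-j}|\xi|\le6\sqrt r$. We get
$$
|\hat X(\xi)|\le|u(2^{-j}\xi)|^j\le2^{-2rj}\le\big(6\sqrt r/|\xi|\big)^{2r}.
$$
Let $f$ be the convolution of the law of $X$ with a smooth even probability density supported in $P$, and let $T=3P$. Then $|\hat f(\xi)|\le\min\{1,(6\sqrt r/|\xi|)^{2r}\}$. So the left-hand side of \eqref{decay} is at most $(6\sqrt r)^q(1+\frac q{2r-q})\le(6e\sqrt r)^q$.

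Finally, let $r=k$, and let $F$ be the $k$-dimensional subspace orthogonal to $H$. Fourier inversion on $F$ and \eqref{decay} with $q=k$ give
$$
\int_Hf\le(2\pi)^{-k}\int_F|\hat f|\le(2\pi)^{-k}\,\omega_k\,(6e\sqrt k)^k\le C^k.\eqno\qed
$$

\medbreak
\noindent{\bf Proof of Theorem \ref{main}.}
We begin with the upper bounds. For $|p|\le1$ they follow from John's theorem, and for $p\ge1$ from \cite{KPZv}. Let $p=-q$ with $1\le q<n$, and put $V=C_0\sqrt{n/q}\,|K|^{1/n}$. Consider the functions $\min\{1,\|x\|_\cE^{-q}\}$ on $K$, where $\cE$ runs over origin-symmetric ellipsoids with $|\cE|^{1/n}\le V$. By Lemma \ref{tilt} and the separation principle, there are finitely many such ellipsoids $\cE_i$, and weights $w_i>0$ with sum one, such that the star body $D$ defined by
$$
\|x\|_D^{-q}=4e^q\sum_iw_i\,\|x\|_{\cE_i}^{-q}
$$
contains $K$. Conditions \eqref{Lq} and \eqref{BP} are preserved by such sums. Hence $D\in L_{-q}^n$, and $D\in\BP_k^n$ if $q=k$ is an integer. The polar formula for volume and the triangle inequality in $L_{n/q}(S^{n-1})$ give
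$$
|D|^{q/n}\le4e^q\sum_iw_i\,|\cE_i|^{q/n}\le(4eV)^q,
$$
as required.

For the lower bounds, recall that $\ovr\ge1$ and $\BP_k^n\subseteq L_{-k}^n$. So it is enough to treat $L_p^n$ with $p\ge-n/2$. Let $p=-q$ with $0<q\le n/2$, and take $T$ and $f$ from Lemma \ref{example} with $r=\max\{1,q\}$. Suppose that $T\subseteq D\in L_{-q}^n$. Since
$$
q\int_0^\infty t^{q-1}e^{-t^2/2}\,dt=2^{q/2}\,\Gamma(1+q/2)\ge(c\sqrt r)^q,
$$
we may use \eqref{decay} to compare formula \eqref{Lq} for $f$ with the same formula for the Gaussian density. Together with \eqref{gauss}, this gives
$$
1\le\int\|x\|_D^{-q}f(x)\,dx\le C^q\,\E\|G\|_D^{-q}\le C^q\,\frac n{n-q}\,|D|^{q/n}.
$$
Here $n/(n-q)\le e^q$. Thus $|D|^{1/n}\ge c$, and $\ovr(T,L_{-q}^n)\ge c\sqrt{n/r}$.

Now let $p\ge0$, take $r=1$, and let $X$ have density $f$. For unit vectors $\theta$, the variable $(X,\theta)$ has density at most $C$, so $\E\log|(X,\theta)|\ge-C$. Reading the $L_0$-norm as the geometric mean, we get
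$$
\|(X,\theta)\|_{L_p}\ge c\ge\frac c{\sqrt{1+p}}\,\|(G,\theta)\|_{L_p}.
$$
If $T\subseteq D\in L_p^n$, then integration against $\nu_D$, Jensen's inequality and \eqref{gauss} yield
$$
1\ge\big\|\,\|X\|_D\big\|_{L_p}\ge\frac c{\sqrt{1+p}}\,\big\|\,\|G\|_D\big\|_{L_p}
\ge\frac{c}{\sqrt{1+p}\ \E\|G\|_D^{-1}}\ge\frac{c\,|D|^{-1/n}}{\sqrt{1+p}} .
$$
Hence $\ovr(T,L_p^n)\ge c\sqrt{n/(1+p)}$.
\qed

\medbreak
\noindent{\bf Proof of Corollary \ref{slicing}.}
Let $K\subseteq D\in\BP_k^n$. Testing \eqref{BP} on the Gaussian density shows that the total mass of $\tau_D$ is $(2\pi)^{k/2}\,\E\|G\|_D^{-k}$. So \eqref{BP} and \eqref{gauss} give the inequality of \cite{K15},
\begin{equation}\label{Kold}
\int_Kf\le\int_K\|x\|_D^{-k}f(x)\,dx\le\frac n{n-k}\,|D|^{k/n}\sup_{H\in Gr_{n-k}}\int_{K\cap H}f .
\end{equation}
Note that $n/(n-k)\le2^k$. Choose $D$ by applying Theorem \ref{main} to $K-K$. This body contains $K$, and its volume is at most $4^n|K|$ by the Rogers--Shephard inequality. Optimality follows from Lemma \ref{example} with $r=k$.
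\qed

\medbreak
\noindent{\bf Proof of Theorem \ref{exact}.}
Write $\kappa=\kappa_{p,n}$. The middle inequality is the argument of \cite{BKK}. If $\mu$ is a probability measure on $K\subseteq D\in L_p^n$, then \eqref{Lp} and Jensen's inequality give
\begin{gather*}
\nu_D(S^{n-1})\,\min_{\xi\in S^{n-1}}\int|(x,\xi)|^p\,d\mu\le\int\|x\|_D^p\,d\mu\le1,\\
\nu_D(S^{n-1})=\kappa^p\int\|\theta\|_D^p\,d\sigma(\theta)\ge\kappa^p\vrad(D)^{-p},
\end{gather*}
and it remains to optimize over $D$, $\mu$ and $K$.

For the right-hand inequality, let $h_K$ and $S_K$ be the support function and the surface area measure of $K$. Define $D\in L_p^n$ by
$$
\|x\|_D^p=\frac1{n|K|}\int_{S^{n-1}}\Big(\frac{|(x,u)|}{h_K(u)}\Big)^p\,h_K(u)\,dS_K(u).
$$
Since $\int h_K\,dS_K=n|K|$, we have $K\subseteq D$. Also $D=\kappa\,(|K|/\omega_n)^{1/p}\,\Pi_p^*K$, where $\Pi_p^*K$ is the polar $L_p$-projection body, normalized by $\Pi_p^*B_2^n=B_2^n$. The $L_p$ Petty projection inequality of Lutwak, Yang and Zhang \cite{LYZ} states that $|K|^{(n-p)/p}\,|\Pi_p^*K|\le\omega_n^{n/p}$. Therefore $|D|\le\kappa^n|K|$.

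For the left-hand inequality we may assume that $p$ is large. We need a symmetric convex body $K$ and an even probability measure $\mu$ on $K$ such that
\begin{equation}\label{goal}
\Big(\int|(x,\xi)|^p\,d\mu\Big)^{1/p}\ge\Big(1-\frac{C\log p}{p^{1/3}}\Big)\vrad(K),\qquad\xi\in S^{n-1}.
\end{equation}
This suffices, because $\mu$ is a weak limit of even continuous densities on $K$, and the moments then converge uniformly in $\xi$.

If $n\le p^{2/3}$, take $K=B_2^n$ and $\mu=\sigma$. The sphere can be covered by $(3p)^n$ caps of Euclidean radius $1/p$. So the left-hand side of \eqref{goal} is at least $(1-1/p)(3p)^{-n/p}$, which is enough.

Let $n>p^{2/3}$ and $t=p^{1/6}$, so that $t^4<n$. Let $\lambda$ be the uniform probability measure on $\sqrt n\,S^{n-1}$. Its one-dimensional marginals have density $c_n(1-y^2/n)^{(n-3)/2}$, with $c_n\ge c$. On $[t,t+1/t]$ this density is at least $c\exp(-y^2/2-y^4/n)\ge c'e^{-t^2/2}$. Hence
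$$
\lambda\{x:(x,\xi)\ge t\}\ge\beta:=c't^{-1}e^{-t^2/2},\qquad\xi\in S^{n-1}.
$$
Let $\lambda_N$ be the empirical measure of $N>n$ independent points $x_i$ with law $\lambda$. Half-spaces have Vapnik--Chervonenkis dimension $n+1$. By the relative deviation inequality \cite[Theorem 2.1]{AS}, the probability that $\lambda(A)-\lambda_N(A)>\eta\sqrt{\lambda(A)}$ for some half-space $A$ is at most
$$
4\Big(\frac{2eN}{n+1}\Big)^{n+1}e^{-N\eta^2/4}.
$$
This is less than one for $\eta=\sqrt\beta/2$ and $N=\lceil C_2nt^3e^{t^2/2}\rceil$, if $C_2$ is large. So we can fix the points in such a way that $\lambda_N\{x:(x,\xi)\ge t\}\ge\beta/2$ for all unit $\xi$.

Let $\mu$ be uniform on the points $\pm x_i$, and let $K$ be their convex hull. The left-hand side of \eqref{goal} is at least $t(\beta/2)^{1/p}\ge t(1-Ct^2/p)$. On the other hand, Lemma \ref{polytope} applies for large $t$ with $R=\sqrt n$, $\delta=t^{-2}$ and $s^2=t^2+16\log t$. It gives $\vrad(K)\le t(1+Ct^{-2}\log t)$, and \eqref{goal} follows.
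\qed

\medbreak
\noindent{\bf Proof of Theorem \ref{bodywise}.}
The second inequality is \eqref{Kold} with $k=1$. The third holds because $L_p^n\subseteq\cI_n$ for $0<p\le2$; see \cite{Kbook}. For the first, we may assume that $|K|=1$, and also that $p\ge1/2$, since $L_{1/2}^n\subseteq L_p^n$ for $p<1/2$. Put
$$
\alpha=\sup_{K',\mu}\ \min_{\xi\in S^{n-1}}\Big(\int|(x,\xi)|^p\,d\mu\Big)^{1/p},
$$
where $K'$ runs over linear images of $K$ of volume one, and $\mu$ over probability measures on $K'$. Then $0<\alpha\le\vrad(K)$. We show that
\begin{equation}\label{two}
\ovr(K,L_p^n)\le C\alpha\qquad\text{and}\qquad S(K)\ge c\,(1-p)\,\alpha .
\end{equation}

Let $\mu$ be a probability measure on $K$ whose support spans $\R^n$. The set $W=\{\xi:\int|(x,\xi)|^pd\mu\le1\}$ is compact and symmetric, with non-empty interior. After a volume-preserving linear change of $K$ and $\mu$, the ellipsoid of least volume containing $W$ is a ball, of radius $1/\rho$ say. The inclusion $W\subseteq\rho^{-1}B_2^n$ shows that $\rho\le\alpha$. John's theorem provides unit vectors $u_i\in\rho W$ and weights $c_i>0$ with $\sum c_i\,u_i\otimes u_i={\rm Id}$ and $\sum c_i=n$. Define $D\in L_p^n$ by $\|x\|_D^p=\frac1n\sum c_i|(x,u_i)|^p$. Then $\int\|x\|_D^p\,d\mu\le\alpha^p$. By the Brascamp--Lieb inequality in the form of \cite{Ball89},
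$$
\frac{\Gamma(1+n/p)}{n^{n/p}}\,|D|=\int_{\R^n}\prod_ie^{-c_i|(x,u_i)|^p}\,dx\le\Big(\int_\R e^{-|t|^p}\,dt\Big)^n\le4^n,
$$
so that $|D|\le C^n$. We now undo the linear change.

An arbitrary $\mu$ can be averaged with the uniform measure on $K$. So for every $\mu$ there is $D\in L_p^n$ with $|D|\le C^n$ and $\int\|x\|_D^p\,d\mu\le2\alpha^p$. The separation principle, applied to the functions $-\|x\|_D^p$, gives a convex combination $\|x\|_{D_0}^p=\sum w_i\|x\|_{D_i}^p$ which is less than $3\alpha^p$ on $K$. Then $D_0\in L_p^n$ and $K\subseteq9\alpha D_0$. Convexity of $s\mapsto s^{-n/p}$ gives $|D_0|\le\sum w_i|D_i|\le C^n$. This proves the first part of \eqref{two}.

For the second part, choose $K'$ and a finitely supported probability measure $\sum w_i\delta_{x_i}$ on $K'$ with $\sum w_i|(x_i,\xi)|^p\ge(\alpha|\xi|/2)^p$ for all $\xi$. Let $\eta_i$ be independent with characteristic function $e^{-|t|^p}$, and set $Y=\sum w_i^{1/p}\eta_ix_i$. Then $0<\hat Y(\xi)\le\exp(-(\alpha|\xi|/2)^p)$. Thus $Y$ has an even continuous density $f$, and its one-dimensional marginal densities are at most $C/\alpha$. By Fatou's lemma, $\int_Hf\le C/\alpha$ for every hyperplane $H$.

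We have $\Prob(|\eta_i|>t)\le Ct^{-p}$, uniformly in $1/2\le p<1$. Hence, for a large absolute constant $C_3$,
$$
\Prob\Big(\max_iw_i^{1/p}|\eta_i|>C_3\Big)\le\frac14,\qquad
\E\sum_i\min\big\{w_i^{1/p}|\eta_i|,C_3\big\}\le\frac C{1-p}.
$$
As $\|Y\|_{K'}\le\sum w_i^{1/p}|\eta_i|$, Markov's inequality gives $\Prob(Y\in RK')\ge1/2$ with $R=C/(1-p)$. The definition of $S(K)$, applied to $RK'$ and $f$, now yields $1/2\le CS(K)R/\alpha$.
\qed

\medbreak
\noindent{\bf Proof of Theorem \ref{BM}.}
John's theorem bounds both distances by $\sqrt n$. We divide the rest of the proof into four parts.

\smallskip
{\it Upper bound for $L_{-q}^n$.} The function $\psi(x)=|K\cap(K+x)|/|K|$ is continuous and positive definite. It vanishes outside $2K$, and $(1-\|x\|_K/2)^n\le\psi(x)\le1$ on $2K$. Define $D$ by
$$
\|x\|_D^{-q}=q\int_0^\infty s^{q-1}\psi(sx)\,ds .
$$
This is the radial mean body of Gardner and Zhang \cite{GZ}. It belongs to $L_{-q}^n$, as the right-hand side is a superposition of positive definite functions. If $\|x\|_K=1$, then
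$$
2^q\ge\|x\|_D^{-q}\ge\Big(\frac qn\Big)^q\Big(1-\frac q{2n}\Big)^n\ge\Big(\frac q{2n}\Big)^q .
$$
Hence $d_{BM}(K,L_{-q}^n)\le4n/q$.

\smallskip
{\it Lower bound for $L_{-q}^n$.} For $q<1$ it follows from Theorem \ref{main}, and for $q>n/8$ it is trivial. Otherwise, let $b=\lceil2q\rceil$, and let $a\ge n/(2b)$ be the largest even integer not exceeding $n/b$. Consider the Cartesian product
$$
K=(B_1^b)^a\times[-1,1]^{n-ab},
$$
where $B_1^b$ is the unit ball of $\ell_1^b$. Put $s=\lceil b/a\rceil$ and $\tau=\sqrt{b/(as)}\le1$. Let $Z=\tau Ue_I\in\R^b$, with $U$ uniform on $[-1,1]$ and $I$ independent and uniform on $\{1,\dots,b\}$. Since $|\sin y/y|\le1-c\min\{1,y^2\}$,
$$
|\hat Z(\xi)|^{as}\le\exp\Big(-\frac{c\,as}b\sum_{i=1}^b\min\{1,\tau^2\xi_i^2\}\Big)\le\prod_{i=1}^be^{-c\min\{1,\xi_i^2\}} .
$$
Fix an integer $\ell$ with $c\ell\ge\log4$, and take independent copies $Z_{jl}$ of $Z$. Set
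$$
Z'=\sum_{j=1}^\infty2^{-j}\sum_{l=1}^{\ell sj}Z_{jl},
$$
so that $\|Z'\|_1\le2\ell s\tau$. Let $Y$ be the sum of $a$ independent copies of $Z'$. Then
$$
|\hat Y(\xi)|\le\prod_{i=1}^b\prod_{j\ge1}4^{-j\min\{1,\,4^{-j}\xi_i^2\}}\le\prod_{i=1}^b\min\{1,4/\xi_i^2\}.
$$
Thus $Y$ has density at most $C^b$, and so does its sum with any independent vector $Y'$. Since $|B_1^b|\le(2e/b)^b$ and $b\ge2q$, \eqref{small} gives
\begin{equation}\label{block}
\E\|Y+Y'\|_1^{-q}\le(C/b)^q .
\end{equation}

Let $X\in\R^n$ have independent copies of $Z'$ in its $a$ blocks, and zeros elsewhere. Let $\widetilde X\in\R^n$ have $Y$ in one uniformly chosen block, and zeros elsewhere. The function $\widehat{Z'}$ is real and $a$ is even. So, denoting the blocks of $\xi$ by $\xi^1,\dots,\xi^a$, the arithmetic-geometric mean inequality gives
$$
\E e^{i(X,\xi)}=\prod_{j=1}^a\widehat{Z'}(\xi^j)\le\frac1a\sum_{j=1}^a\widehat{Z'}(\xi^j)^a=\E e^{i(\widetilde X,\xi)} .
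$$
Suppose that $K\subseteq D\subseteq dK$ with $D\in L_{-q}^n$. Apply \eqref{Lq} to the densities of $X+\epsilon G$ and $\widetilde X+\epsilon G$, with $G$ independent, and then use \eqref{block}:
$$
\E\|X+\epsilon G\|_K^{-q}\le\E\|X+\epsilon G\|_D^{-q}\le\E\|\widetilde X+\epsilon G\|_D^{-q}
\le d^q\,\E\|\widetilde X+\epsilon G\|_K^{-q}\le\Big(\frac{Cd}b\Big)^q .
$$
Let $\epsilon\to0$. Since $\|X\|_K\le2\ell s\tau$, Fatou's lemma yields
$$
d\ge\frac{cb}{s\tau}=c\sqrt{\frac{ab}s}\ge c'\min\{\sqrt{ab},a\}\ge c''\min\Big\{\sqrt n,\frac nq\Big\}.
$$

\smallskip
{\it Upper bound for $\BP_k^n$.} Put $m=n-k$. By John's theorem we may assume that $k\ge n/2$. Let $\mathcal B_m$ be the convex body of $n\times m$ matrices that map $B_2^m$ into $K$. (The same body of operators is used in \cite{KM} for another purpose.) Let $X$ be uniform on $\mathcal B_m$, and let $\psi$ be the density of its first column.

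The function $\psi$ is even, log-concave and supported in $K$. By the Cauchy--Schwarz inequality, the fiber of $\mathcal B_m$ over a first column $x\in K$ contains $(1-\|x\|_K^2)^{1/2}\,\mathcal B_{m-1}$. It is also contained in $\mathcal B_{m-1}$. Hence
$$
(1-\|x\|_K^2)^{n(m-1)/2}\le\psi(x)/\psi(0)\le1,\qquad\|x\|_K<1 .
$$
Define the star body $D$ by $\|x\|_D^{-k}=\frac k{\psi(0)}\int_0^\infty s^{k-1}\psi(sx)\,ds$. If $\|x\|_K=1$, then restricting the integral to $s^2\le1/(2m)$ gives
$$
1\ge\|x\|_D^{-k}\ge(2m)^{-k/2}\,2^{-n/2}\ge(2\sqrt{2m})^{-k}.
$$
It remains to check that $D\in\BP_k^n$. For $u\in\R^m$, the vector $Xu$ has the same law as $|u|Xe_1$. So for Borel $f\ge0$,
$$
\E\int_{\R^m}f(Xu)\,du=\int_{\R^n}f(x)\int_{\R^m}\frac{\psi(x/|u|)}{|u|^n}\,du\,dx
=\frac{m\omega_m\psi(0)}k\int_{\R^n}\|x\|_D^{-k}f(x)\,dx .
$$
The left-hand side equals $\E\big[\det(X^*X)^{-1/2}\int_Hf\big]$, where $H$ is the range of $X$. This is a representation of the form \eqref{BP}, and testing it on the Gaussian density shows that $\tau_D$ is finite. Thus $d_{BM}(K,\BP_k^n)\le2\sqrt{2m}$.

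\smallskip
{\it The constant $B_{n,k}$.} Assume \eqref{compare}, and let $K\subseteq D\subseteq dK$ with $D\in\BP_k^n$. As in \cite{KZ15}, integrate against $\tau_D$ and cancel the contribution of $K\cap L$:
$$
\int_{K\setminus L}f\le\int_{K\setminus L}\|x\|_D^{-k}f\le\int_{L\setminus K}\|x\|_D^{-k}f\le d^k\int_{L\setminus K}f .
$$
Hence $B_{n,k}\le\sup_Kd_{BM}(K,\BP_k^n)$. We finish by showing that $B_{n,k}\ge c\sqrt m$. Since $B_{n,k}\ge1$, we may assume that $m$ is large. Put $a=\sqrt m/4$ and
$$
K=[-a,a]^n,\qquad L=5\sqrt n\,B_2^n,\qquad A=\{x:\|x\|_\infty\ge2a,\ |x|\le4\sqrt n\}.
$$
Let $\varphi$ be the density of $G$, and let $h$ be the average of the $2n$ functions $\varphi(x\pm\sqrt n\,e_i)$. We claim that
\begin{equation}\label{claim}
\int_{A\cap H}h\ge c_0^k,\qquad H\in Gr_{n-k}.
\end{equation}
Write $P_H$ for the orthogonal projection onto $H$.

If $k\le n/4$, then at least half of the indices $i$ satisfy $|P_{H^\perp}e_i|^2\le2k/n\le1/2$. For each of them,
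$$
\int_{A\cap H}\varphi(x-\sqrt n\,e_i)\,dx\ge(2\pi)^{-k/2}e^{-k}\,\Prob\big(P_HG+\sqrt n\,P_He_i\in A\big).
$$
The last probability is at least $1/4$. Indeed, the $i$-th coordinate of the vector is at least $\sqrt n/2$ with probability at least $1/2$, and $|P_HG|\le2\sqrt n$ with probability at least $3/4$.

If $k>n/4$, choose $i$ with $|P_He_i|^2\ge m/n$. Write $P_HG=gv+G'$, where $v=P_He_i/|P_He_i|$ and $G'\perp v$. With probability at least $ce^{-2n}$, we have $\sqrt n\le g\le2\sqrt n$ and $|G'|\le2\sqrt n$. In that case $(P_HG,e_i)=g|P_He_i|\ge\sqrt m$, and $P_HG\in A$. Since $h\ge e^{-n/2}\varphi$ and $n<4k$, \eqref{claim} follows again.

Choose an even continuous $f_2$ with $h1_A\le f_2\le h1_{L\setminus K}$. For large $m$ we have $|L|<|K|/3$. So there is an even continuous $f_1$ with $0\le f_1\le|K|^{-1}1_{K\setminus L}$ and $\int f_1\ge1/2$. Ball's bound $|K\cap H|\le2^{k/2}(2a)^{n-k}$ for sections of the cube \cite{Ball89} gives $\int_Hf_1\le a^{-k}$. Therefore $f=(c_0a)^kf_1+f_2$ satisfies \eqref{compare}, while $\int_Kf\ge(c_0a)^k/2$ and $\int_Lf\le1$. Thus $B_{n,k}\ge c_0a/2$.
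\qed

\end{document}
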